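\documentclass[twocolumn,aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Unbounded Entanglement Amplification from Rotating Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two particle detectors can become entangled by coupling locally to the vacuum of a quantum field. Numerical work has shown that a rotating BTZ black hole can amplify this entanglement about tenfold. We prove that, at leading order in the coupling, the amplification is unbounded. For Gaussian detectors of any gap, width and separation, and a fixed spin close enough to extremality, the peak concurrence grows as $M^{-1/2}$ when the mass $M$ decreases. No spin or position gives faster growth. For the detectors in which the tenfold gain was found, $J/M\ell\geq0.95$ suffices. At intermediate distances and high spin the gain is dominated by signals that wind around the black hole. We therefore also construct causally disconnected detectors. Their concurrence likewise grows as $M^{-1/2}$, although they harvest nothing anywhere outside a static BTZ black hole of any mass.
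\end{abstract}

\maketitle

\noindent{\it Introduction} $\quad$
The vacuum of a quantum field is entangled across spacetime regions, including regions that cannot exchange signals \cite{RS,SW}. Part of this entanglement can be transferred to a pair of localized probes \cite{Valentini,Reznik,RRS}, a procedure called entanglement harvesting. The amount transferred depends on the curvature \cite{VSM} and topology \cite{MST} of spacetime, which makes black holes a natural setting for it.

The best studied case is the Ba\~nados-Teitelboim-Zanelli (BTZ) black hole \cite{BTZ}. Without rotation it inhibits harvesting near its horizon \cite{Henderson}. Robbins, Henderson and Mann \cite{RHM} found numerically that rotation can have the opposite effect. For a near-extremal black hole of mass $M=10^{-3}$, the concurrence at intermediate distances is up to ten times its value far away. They also reported harvesting at effectively spacelike separations. To our knowledge this factor has been neither exceeded nor explained analytically. Later BTZ studies have addressed mutual information \cite{Bueley}, tripartite entanglement \cite{Membrere} and steering \cite{Liu}, and uniform estimates of the image sum have recently been obtained for a single infalling detector \cite{BYZM}.

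Here we solve the small-mass limit of the problem posed in \cite{RHM}. At high spin the amplification factor diverges as $M^{-1/2}$, and this exponent is optimal. The mechanism is that co-rotating detectors move relativistically around a small circle. This also shortens the signalling time between them, so widely separated detectors need not be spacelike separated. We show that unbounded amplification by rotation survives when all signalling is excluded.

{\it Entanglement Harvesting Protocol}\;
Two Unruh-DeWitt detectors $D=A,B$ with gap $\Omega\geq0$ start in their ground states and couple to a scalar field through
\begin{equation}
H_D=\lambda\left[F_D(\tau)\sigma^++F_D^*(\tau)\sigma^-\right]\otimes\phi[x_D(\tau)] ,
\end{equation}
where $F_D=\chi_De^{i\Omega\tau}$ and $\tau$ is proper time. The switching function $0\leq\chi_D\leq1$ is either the Gaussian $e^{-\tau^2/2\sigma^2}$ or smooth with compact support. To order $\lambda^2$ the concurrence of the final state is \cite{MST}
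\begin{equation}
\C=2\left(|X|-\sqrt{P_AP_B}\right)_+ ,
\label{eq:C}
\end{equation}
where $(y)_+=\max(y,0)$ and
\begin{align}
P_D&=\lambda^2\!\int\! d\tau d\tau' F_D^*(\tau)F_D(\tau')W(x_D(\tau),x_D(\tau')),\\
X&=-\lambda^2\!\int\! d\tau d\tau' F_A(\tau)F_B(\tau')W_T(x_A(\tau),x_B(\tau')).
\end{align}
Here $W$ is the Wightman function and $W_T$ its time-ordered version. All statements below concern the leading-order quantity \eqref{eq:C}.

{\it Entanglement Harvesting around a Small Rotating BTZ Black Hole}\;
The metric is
\begin{equation}
ds^2=-N^2dt^2+\frac{dr^2}{N^2}+r^2\Big(d\varphi-\frac{J}{2r^2}dt\Big)^2 ,
\end{equation}
with $N^2=(r^2-r_+^2)(r^2-r_-^2)/\ell^2r^2$, mass $M=(r_+^2+r_-^2)/\ell^2$ and angular momentum $J=2r_+r_-/\ell$. We call $j=J/M\ell\in[0,1)$ the spin, and set $v=r_-/r_+$ and
\begin{align}
\gamma^2&=\frac{1}{1-v^2}=\frac12\Big(1+\frac1{\sqrt{1-j^2}}\Big),\\
a&=\frac{2\pi r_+}{\ell}=2\pi\sqrt{\frac{M}{1+v^2}} .
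\end{align}

As in \cite{RHM}, the detectors co-rotate with the horizon along $r=R_D$, $\varphi=vt/\ell$, with $\tau=0$ at $t=0$. Let $\ell\rho_D$ be the proper distance of $D$ from the horizon, and write $s_D=\sinh\rho_D$ and $c_D=\cosh\rho_D$. Then $R_D^2=r_+^2c_D^2-r_-^2s_D^2$. The proper separation $d=\ell\delta$, with $\delta=\rho_B-\rho_A>0$, is held fixed.

The field is conformally coupled and untwisted, obeys Dirichlet conditions, and is in the Hartle-Hawking state. Between the worldlines $D$ and $D'$ its Wightman function is the image sum \cite{LO,HL,RHM}
\begin{gather}
W=\frac{1}{4\pi\sqrt2\,\ell}\sum_{n\in\mathbb Z}\left[\frac1{\sqrt Y}-\frac1{\sqrt{Y+2}}\right]_{x=na},\label{eq:W}\\
Y=c_Dc_{D'}\cosh x-1-s_Ds_{D'}\cosh(z+vx-i0),\nonumber
\end{gather}
where $z=\tau/\ell s_D-\tau'/\ell s_{D'}$ is a positive multiple of $t-t'$.

Consider Gaussian switching first. Far from the black hole, $\C$ tends to a finite value $\C_\infty$ that is independent of $M$ and $j$. Let $\C_{\max}$ be the supremum of $\C$ over $\rho_A>0$. Our main result is the following. All proofs are in the Supplementary Material.

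{\it (i) Fix $\sigma,\Omega,d,\ell$. For each $j<1$,
\begin{equation}
\C_{\max}=\lambda^2\,\frac{\mathcal K(j)+o(1)}{\sqrt M}\qquad(M\to0),
\label{eq:main}
\end{equation}
with $\mathcal K$ given by \eqref{eq:K}. There is a $j_*<1$ such that $\mathcal K(j)>0$ for $j_*<j<1$. If $\ell=10\sigma$, $d=\sigma$ and $\Omega\sigma\leq1$, then $\mathcal K(j)>0$ for $0.95\leq j<1$. For every mass, spin and position,
\begin{equation}
\C\leq\lambda^2\left(\mathcal K_0+7\sigma/\sqrt M\right),
\label{eq:upper}
\end{equation}
where $\mathcal K_0$ depends only on $\sigma,\Omega,d,\ell$.}

The amplification $\C_{\max}/\C_\infty$ therefore exceeds any given factor at small enough mass. The explicit range in (i) includes all three gaps for which amplification factors are reported in \cite{RHM}.

The origin of the effect is clearest in the intermediate zone $r_+\ll R_A\ll\ell$. There the images are dense, and the detectors see a $(1+1)$-dimensional field whose two-point function is inversely proportional to the circumference $2\pi R_D$. This gives the factor $M^{-1/2}$. Relative to observers of zero angular momentum the detectors have speed $v\tanh\rho_D\simeq v$. The reduced field therefore sees a width $\gamma\sigma$ and a gap $\Omega/\gamma$, while the separation is unchanged.

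Precisely, as $R_A/r_+\to\infty$ and $R_A/\ell\to0$ at fixed $j$,
\begin{equation}
\C=\frac{\lambda^2\sigma^2e^{-\Omega^2\sigma^2}}{2\pi\sqrt{R_AR_B}}\big(|\X|-\PP+o(1)\big)_+ ,
\label{eq:zone}
\end{equation}
where
\begin{align}
\PP&=4\int_0^\infty\frac{du}{u}\sin^2(\mu u)\,e^{-u^2-2\Omega\sigma u},\label{eq:P}\\
\X&=e^{\beta^2/2}\,\mathbb E\Big[\cos(\beta Z)\log\frac{2y_+^2-Z^2+i0}{2y_-^2-Z^2+i0}\Big].\label{eq:X}
\end{align}
Here $Z$ is a standard normal variable, $\mu=\ell/\gamma\sigma$, $y_\pm^2=\mu^2(1\pm\sech\delta)/2$ and $\beta^2=\Omega^2\sigma^2(1-\sech\delta)$.

A small mass thus magnifies correlations and noise alike, and the spin can decide which is larger. For the smallest gap used in \cite{RHM}, the noise is larger at low spin.

{\it (ii) If $\ell=10\sigma$, $d=\sigma$, $\Omega\sigma\leq0.01$ and $j\leq0.8$, then $|\X|<\PP$. Hence $\C=0$ in the intermediate zone, and beyond a fixed proper distance from the horizon $\C$ is bounded uniformly in $M$.}

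At a fixed large distance and small $M$, these detectors harvest nothing for $j\leq0.8$ and an amount of order $\lambda^2M^{-1/2}$ for $j\geq0.95$. This brackets the onset near $j=0.9$ seen numerically in \cite{RHM}.

Is this entanglement taken from the vacuum? Following \cite{TM}, we separate the anticommutator part $\re\X$ from the commutator part $\im\X$, which describes communication. As $\gamma\to\infty$, $\im\X$ is of order $\gamma^{-1}$, whereas $\re\X$ and $\PP$ are $O(\gamma^{-2})$. Communication thus dominates \eqref{eq:zone} near extremality.

The signals wind around the black hole, and in the intermediate zone they shorten the travel time by the factor $\gamma$. The same kinematics is known for a brane moving along a compact dimension \cite{GKLM}. Indirect null geodesics are also known to affect harvesting in Schwarzschild spacetime \cite{Caribe}.

This matters already for $M=10^{-3}$, $j=0.9999$ and $d=\ell=10\sigma$, a case regarded as effectively spacelike in \cite{RHM}. Place $A$ at distance $25\sigma$ from the horizon. To reach $B$ at the peak of its switching, the direct ray must leave $A$ at $\tau\simeq-6.3\sigma$. A ray that winds four times can leave at $\tau\simeq-1.3\sigma$, well inside the switching window.

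Rotation nevertheless amplifies true vacuum harvesting as well.

{\it (iii) Fix $d$ and $\ell$. For each $j<1$ close enough to $1$, there are a common gap $\Omega$ and smooth, compactly supported switching functions $0\leq\chi_A,\chi_B\leq1$ with the following properties.}

{\it (a) At spin $j$ and any fixed, sufficiently large $\rho_A$, no causal curve joins the two interaction regions, and $\sqrt M\,\C/\lambda^2$ has a positive limit as $M\to0$.}

{\it (b) At zero spin, $\C=0$ for every mass and every $\rho_A>0$.}

The construction starts from pulses that harvest from the reduced field at spacelike separation. Their existence follows from a density argument of Reeh-Schlieder type \cite{RS}, in the spirit of \cite{RRS,VW}. We then shorten the pulses by the factor $\gamma$. On the rotating black hole, time dilation restores their original form. On the static one they remain almost instantaneous, and local noise prevails, as it does for sudden kicks in flat space \cite{PM}.

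{\it Conclusion}\;
The amplification of harvested entanglement by rotating BTZ black holes has no finite ceiling. Its optimal rate of growth is $M^{-1/2}$, and this rate is attained by the detectors of \cite{RHM}. It is also attained by causally disconnected detectors that no static BTZ black hole entangles.

These results concern the coefficient of $\lambda^2$ on a fixed background. The coupling must decrease with the mass for perturbation theory to apply, and back-reaction is neglected. The lower bounds are asymptotic, so we have not determined the mass at which a given factor is first reached. For Gaussian detectors, the comparison (ii) leaves out a layer of fixed proper thickness around the horizon; (iii) has no such restriction. Whether a similar enhancement occurs for Kerr black holes remains open.

\onecolumngrid
\appendix

\section{Supplementary material: estimates for the image sum and proofs of (i)--(iii)}

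We write $\lesssim$ and $\gtrsim$ for inequalities up to a positive constant that is independent of the mass, the position $\rho_A$ and the image variable.

\subsection{Probabilities and Non-local Correlations}

For $DD'=AA$, $BB$ or $AB$, set
\begin{equation}
S=\sqrt{s_Ds_{D'}},\qquad \Delta=\rho_{D'}-\rho_D,\qquad \xi=Sx,\qquad\theta=Sz,\qquad h=aS .
\end{equation}
Then $P_D=\lambda^2\sum_nf_{DD}(nh)$ and $X=-\lambda^2\sum_nf_{AB}(nh)$, where
\begin{align}
f_{DD'}(\xi)&=\frac1{4\pi\sqrt2\,\ell}\int d\theta\,k_{DD'}(\theta)\left[Y^{-1/2}-(Y+2)^{-1/2}\right],\\
k_{DD}(\theta)&=\ell\int d\tau'\,F_D^*(\tau'+\ell\theta)F_D(\tau'),\qquad
k_{AB}(\theta)=\frac\ell q\int d\tau'\,F_A\Big(\frac{\tau'}{q^2}+\frac{\ell\theta}q\Big)F_B(\tau') .
\end{align}
Here $q=\sqrt{s_B/s_A}$, which tends to $e^{\delta/2}$ as $S\to\infty$. The kernels are Schwartz functions that depend continuously on $q$.

Define $\alpha\geq|x|$ by $\cosh\alpha=\cosh x+(\cosh\Delta\cosh x-1)/S^2$. Then
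\begin{equation}
Y=S^2[\cosh\alpha-\cosh(z+vx)]=2S^2\sinh\frac{\theta_+-\theta}{2S}\,\sinh\frac{\theta-\theta_-}{2S},\qquad\theta_\pm=\pm S\alpha-v\xi ,
\label{eq:factor}
\end{equation}
and so
\begin{equation}
\pm\theta_\pm\geq(1-v)|\xi|,\qquad|Y|\geq\tfrac12|\theta-\theta_+||\theta-\theta_-| .
\label{eq:roots}
\end{equation}
The function $Y+2$ has the same form with a larger $\alpha$, so the bounds below on $|Y|^{-1/2}$ apply to it too. Where $Y<0$, the signs of $z$ and $z+vx$ agree. Time ordering therefore acts image by image: in this region $Y^{-1/2}$ means $-i|Y|^{-1/2}$ in $X$ and $-i\sgn(\theta)|Y|^{-1/2}$ in $P_D$.

Fix $v<1$ and $S_0>0$. For $S_0\leq S\leq\infty$, each $f$ is jointly continuous in $(\xi,1/S)$ and satisfies
\begin{equation}
|f(\xi)|\lesssim(1+|\xi|)^{-3}.
\label{eq:decay}
\end{equation}

We first prove continuity. The function $Y$ extends continuously to $1/S=0$, where it equals
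\begin{equation}
Y_\infty=\cosh\Delta-1+\frac{\xi^2-(\theta+v\xi)^2}2=2\sinh^2\frac\Delta2-\frac{\gamma^2\theta^2}2+\frac{(\xi-\gamma^2v\theta)^2}{2\gamma^2}.
\label{eq:Yinf}
\end{equation}
For $f_{AB}$ we have $\theta_+-\theta_-\geq4S\,\mathrm{arcsinh}[\sinh(\delta/2)/S]$, and the right side increases with $S$. The roots thus stay apart, and by \eqref{eq:roots} the integrals of $|Y|^{-3/4}$ over unit intervals are uniformly bounded. The integrand is therefore uniformly integrable, and continuity follows from pointwise convergence.

For $f_{DD}$ the roots can merge. However, $g(\theta)=Y^{-1/2}$ is holomorphic for $-S_0\leq\im\theta<0$, and \eqref{eq:factor} gives $|g(\theta-iy)|\lesssim1/y$. Differentiating $\int(k-iyk')g(\theta-iy)\,d\theta$ in $y$ and integrating by parts, we obtain
\begin{equation}
\int k\,g(\theta-i0)\,d\theta=\int(k-iS_0k')\,g(\theta-iS_0)\,d\theta-\int_0^{S_0}y\,dy\int k''g(\theta-iy)\,d\theta .
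\end{equation}
The right side is continuous in $(\xi,1/S)$ by dominated convergence.

Continuity gives \eqref{eq:decay} for $|\xi|\leq1$. Now let $|\xi|\geq1$. Where $|\theta|\leq(1-v)|\xi|/2$, \eqref{eq:roots} gives $Y\geq(1-v)^2\xi^2/8$, so the bracket in $f$ lies between $0$ and $Y^{-3/2}\lesssim|\xi|^{-3}$. Elsewhere $k$ decreases faster than any power. The integrals of $|Y|^{-1/2}$ over unit intervals are uniformly bounded, since $\theta_+-\theta_-\geq2$. This proves \eqref{eq:decay}.

At fixed $M$ and $\rho_A\to\infty$ we have $h\to\infty$, so by \eqref{eq:decay} only $n=0$ survives. This term does not involve $M$ or $v$, and its limit gives $\C_\infty$.

\subsection{Upper Bound}

Substituting $\sinh(\zeta/2)=u\sinh(\alpha/2)$ gives
\begin{equation}
\int\frac{d\theta}{\sqrt{|Y|}}=\Lambda(\alpha):=\int\frac{d\zeta}{\sqrt{|\cosh\alpha-\cosh\zeta|}}
=\int_0^\infty\frac{2\sqrt2\,du}{\sqrt{|1-u^2|\,[1+u^2\sinh^2(\alpha/2)]}} .
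\label{eq:Lambda}
\end{equation}
Thus $\Lambda$ is decreasing, and $\Lambda(\alpha)\lesssim\alpha e^{-\alpha/2}$ for $\alpha\geq1$. In the variables $(x\pm\zeta)/2$ its integral factorizes:
\begin{equation}
\int_{-\infty}^\infty\Lambda(|x|)\,dx=\sqrt2\left(\int_{-\infty}^\infty\frac{dp}{\sqrt{|\sinh p|}}\right)^2=\frac{\sqrt2\,\Gamma(1/4)^4}\pi .
\end{equation}
For Gaussian switching $|k_{AB}|\leq\sqrt\pi\sigma\ell$, so $|f_{AB}|\leq\sigma\Lambda(\alpha)/(2\sqrt{2\pi})$. Using $\alpha\geq|x|$ and $a\geq\pi\sqrt{2M}$, we find
\begin{equation}
2\sum_{n\neq0}|f_{AB}(nh)|\leq\frac{\Gamma(1/4)^4\,\sigma}{\pi^{3/2}a}<\frac{7\sigma}{\sqrt M}.
\end{equation}
The $n=0$ term is bounded for $S\geq1$ by \eqref{eq:decay}, and for $S\leq1$ because then $\alpha\geq\delta$. Since $\C\leq2|X|$, this proves \eqref{eq:upper}. For compactly supported switching $|k_{AB}|\leq\ell\int\chi_B$, and the same bound holds with other constants.

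\subsection{The Small-Mass Limit}

Let $I_{DD'}=\int f_{DD'}\,d\xi$. By continuity and \eqref{eq:decay}, the Riemann sums $h\sum_nf(nh)$ tend to $I$ as $h\to0$, uniformly for $S\geq S_0$. Hence
\begin{equation}
\C=\frac{2\lambda^2}{a\sqrt{s_As_B}}\left(|I_{AB}|-\sqrt{I_{AA}I_{BB}}+o(1)\right)_+\qquad(as_B\to0),
\label{eq:riemann}
\end{equation}
uniformly for $\rho_A$ bounded away from zero.

The two ends of the range of $\rho_A$ do not affect the limit of $a\C_{\max}$. For large $S$, \eqref{eq:decay} gives $a|X|/\lambda^2\lesssim a+1/S$. As $S\to0$, the value $\alpha_0$ of $\alpha$ at $x=0$ diverges, and
\begin{equation}
a|X|/\lambda^2\lesssim a\Lambda(\alpha_0)+\int\Lambda(\max(|x|,\alpha_0))\,dx\to0
\end{equation}
uniformly for $a\leq1$. This proves \eqref{eq:main} with
\begin{equation}
\mathcal K(j)=\frac{\sqrt{1+v^2}}\pi\,\sup_{\rho_A>0}\frac{\left(|I_{AB}|-\sqrt{I_{AA}I_{BB}}\right)_+}{\sqrt{s_As_B}} .
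\label{eq:K}
\end{equation}

As $\rho_A\to\infty$, dominated convergence gives $I\to I^\infty$, computed with $Y_\infty$. We may integrate over $\xi$ first, because the $\xi$-integral of the modulus of the bracket has only logarithmic singularities in $\theta$ and is bounded at large $|\theta|$. From \eqref{eq:Yinf},
\begin{equation}
I^\infty_{DD'}=\frac\gamma{4\pi\ell}\int d\theta\,k_{DD'}(\theta)\,\mathcal G_\Delta(\gamma\theta),\qquad
\mathcal G_\Delta(t)=\log\frac{4\cosh^2(\Delta/2)-t^2}{4\sinh^2(\Delta/2)-t^2}.
\label{eq:Iinf}
\end{equation}
The prescription is $t^2\to t^2-i0$ for $AB$ and $t\to t-i0$ for $DD$. With the latter,
\begin{equation}
\mathcal G_\Delta(t-i0)=4\int_0^\infty\frac{d\omega}\omega\sin(\omega e^{\Delta/2})\sin(\omega e^{-\Delta/2})\,e^{-i\omega t},
\label{eq:spectral}
\end{equation}
which is $4\pi$ times the Wightman function of a massless field on a half-line. If
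\begin{equation}
|I^\infty_{AB}|>\sqrt{I^\infty_{AA}I^\infty_{BB}},
\label{eq:crit}
\end{equation}
then by \eqref{eq:riemann} $\sqrt M\,\C/\lambda^2$ has a positive limit at every sufficiently large fixed $\rho_A$. In particular $\mathcal K(j)>0$.

\subsection{Gaussian Switching}

Write $\tau=\sigma Z_1$ and $\tau'=\sigma Z_2$ with independent standard normal $Z_i$. For $DD$, \eqref{eq:spectral} gives $\int k\,\mathcal G=2\pi\sigma^2e^{-\Omega^2\sigma^2}\PP$. For $AB$, rotate to independent standard normal variables $Z,Z'$ with $\ell\theta=\sigma\sqrt{2\cosh\delta}\,Z$. Then
\begin{equation}
Z_1+Z_2=\sqrt{1-\sech\delta}\,Z+\sqrt{1+\sech\delta}\,Z' ,
\end{equation}
and averaging over $Z'$ gives $\int k\,\mathcal G=2\pi\sigma^2e^{-\Omega^2\sigma^2}\X$. Since $\ell as_D/\gamma\sim2\pi R_D$, \eqref{eq:riemann} becomes \eqref{eq:zone}, and \eqref{eq:crit} becomes $|\X|>\PP$.

To compare these quantities, define
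\begin{equation}
\Phi(y)=4\int_0^\infty\frac{du}u\sin^2(yu)\,e^{-u^2}=\mathbb E\log\left|1-\frac{2y^2}{Z^2}\right| .
\end{equation}
Its derivative is $\Phi'=4\int_0^\infty e^{-u^2}\sin(2yu)\,du=4e^{-y^2}\int_0^ye^{u^2}du>0$. Moreover,
\begin{equation}
2y^2-\tfrac23y^4\leq\Phi(y)\leq2y^2,\qquad\left|\Phi'(y)-\frac2y\right|\leq\frac2{y^2},\qquad|\Phi(y)-2\log2y-\gamma_E|\leq\frac2y ,
\label{eq:Phi}
\end{equation}
where $\gamma_E$ is Euler's constant. The first bound follows from $t-t^3/6\leq\sin t\leq t$. The second follows from two integrations by parts and $\int_0^\infty|(e^{-u^2})''|\,du=2\sqrt{2/e}<2$. The third follows by integrating the second from $y$ to $\infty$, using $\mathbb E\log Z^2=-\gamma_E-\log2$.

From \eqref{eq:P} and $1-t\leq e^{-t}\leq1$,
\begin{equation}
\Phi(\mu)-2\sqrt\pi\,\Omega\sigma\leq\PP\leq\Phi(\mu).
\label{eq:Pb}
\end{equation}
The logarithm in \eqref{eq:X} has imaginary part $-\pi$ on the event $\sqrt2y_-<|Z|<\sqrt2y_+$ and is real elsewhere. This event has probability $p=\erf y_+-\erf y_-$. Since $\cos\beta Z\geq1-\beta^2Z^2/2$,
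\begin{equation}
\pi\max\left\{p(1-\beta^2y_+^2),\;p-\beta^2/2\right\}\leq|\im\X|\leq\pi e^{\beta^2/2}p .
\label{eq:Imb}
\end{equation}
The real part of \eqref{eq:spectral} gives
\begin{equation}
\re\X=2\int_0^\infty\frac{du}u(\cos2y_-u-\cos2y_+u)\,e^{-u^2}\cosh(\sqrt2\beta u).
\end{equation}
As $\mu\to0$, both $\PP$ and $\re\X$ are $O(\mu^2)$, while $p/\mu$ has a positive limit. Hence $|\X|>\PP$ for all large $\gamma$, which proves that $j_*$ exists. For $\beta<1$, the inequality $\cosh t-1\leq\frac12t^2e^{t^2/2}$ also gives
\begin{equation}
|\re\X-\Phi(y_+)+\Phi(y_-)|\leq2\beta^2/(1-\beta^2).
\label{eq:Reb}
\end{equation}

Now take $\ell=10\sigma$ and $d=\sigma$. Then $\mu=10/\gamma$, $y_+=0.99875\ldots\mu$, $y_-=0.04989\ldots\mu$ and $\beta^2\leq0.005\,\Omega^2\sigma^2$.

{\it High spin.} Let $j\geq0.95$ and $\Omega\sigma\leq1$, so that $\mu<6.9$. If $\mu\leq1$, concavity of $\erf$ gives $p\geq(0.841-0.057)\mu$. Then $|\im\X|\geq2.4\mu>2\mu^2\geq\PP$.

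If $1\leq\mu\leq2$, then $p\geq\erf0.998-\erf0.1>0.72$. If $2\leq\mu\leq6.9$, then $p\geq\erf1.996-\erf0.345>0.62$. In both cases \eqref{eq:Imb} gives $(\im\X)^2>3.7$. By \eqref{eq:Phi} we have $\Phi(\mu)-\Phi(y_+)<0.006$, $\Phi(y_-)<0.239$ and $\Phi(\mu)\leq\Phi(6.9)<6.2$. So \eqref{eq:Reb} gives $\re\X\geq\Phi(\mu)-0.26>0$, and
\begin{equation}
|\X|^2-\PP^2>3.7-2(0.26)(6.2)>0 .
\end{equation}
This completes the proof of (i).

{\it Low spin.} Let $j\leq0.8$ and $\Omega\sigma\leq0.01$, so that $8.66\leq\mu\leq10$ and $0.43<y_-<0.5$. By \eqref{eq:Phi}, $\Phi(\mu)>6$ and $\Phi(y_-)>\Phi(0.43)>0.347$. Equations \eqref{eq:Pb}, \eqref{eq:Imb} and \eqref{eq:Reb} then give
\begin{equation}
\PP\geq\Phi(\mu)-0.036,\qquad(\im\X)^2\leq\pi^2e^{\beta^2}(1-\erf0.43)^2<3,\qquad0<\re\X\leq\Phi(\mu)-0.346 .
\end{equation}
Therefore $\PP^2-|\X|^2>0.31(12-0.382)-3>0$. By \eqref{eq:riemann} there are $\rho_1,h_1>0$ such that $\C=0$ whenever $\rho_A\geq\rho_1$ and $as_B\leq h_1$. If $\rho_A\geq\rho_1$ and $as_B>h_1$, \eqref{eq:decay} gives $\C\lesssim\lambda^2(1+1/h_1)$. This proves (ii).

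\subsection{Causal Contact}

The exterior is covered by the AdS-Rindler wedge. Its optical metric is that of a geodesically convex half of the hyperbolic plane, and $\alpha$ is the optical distance. Two events are therefore causally related exactly when $Y\leq0$ for some image. By \eqref{eq:factor}, the fastest ray of winding number $|n|$ takes $|z|=\alpha-v|n|a$. In the intermediate zone, \eqref{eq:Yinf} shows that contact begins at $|\theta|=2\sinh(\delta/2)/\gamma$, compared with $2\sinh(\delta/2)$ for $n=0$.

In the example of the main text, $a=0.1415$, $(1-v)a=0.00199$, $\rho_A=2.5$, $\rho_B=3.5$, $s_As_B=100.09$ and $\ell s_A=60.5\sigma$. For $n=0$ we have $\alpha=0.104$, or $6.3\sigma$ of $A$'s proper time. For $x=4a$, convexity of $\cosh$ gives
\begin{equation}
\alpha-vx\leq\frac{\cosh1\,\cosh x-1}{s_As_B\sinh x}+(1-v)x<0.0134+0.0080 ,
\end{equation}
which corresponds to less than $1.3\sigma$.

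\subsection{Spacelike Separated Detectors}

{\it Construction.} We first satisfy \eqref{eq:crit} at $\gamma=1$. Fix $0<\tau_0<\ell\tanh(\delta/2)$ and consider smooth functions supported in $(-\tau_0,\tau_0)$. The support of $k_{AB}$ then lies in $|\theta|<2\sinh(\delta/2)$, where $\mathcal G_\delta$ is smooth and even. With $q_A=e^{\delta/2}$ and $q_B=e^{-\delta/2}$, define vectors in $\mathcal H=L^2(\mathbb R_+,d\omega/\omega)$ by
\begin{equation}
U_D[F](\omega)=\sin(\omega q_D)\int d\tau\,F(\tau)\,e^{i\omega q_D\tau/\ell}.
\end{equation}
Equations \eqref{eq:Iinf} and \eqref{eq:spectral} give
\begin{equation}
\pi\ell I^\infty_{DD}=\|U_D[F_D]\|^2,\qquad\pi\ell I^\infty_{AB}=\langle U_B[F_B^*],U_A[F_A]\rangle .
\end{equation}

The range of $U_A$ is dense in $\mathcal H$. Indeed, suppose that $\psi$ is orthogonal to it. Then $\psi^*(\omega)\sin(\omega q_A)/\omega$ lies in $L^2(\mathbb R_+,d\omega)$, and its Fourier transform vanishes on an interval. This transform belongs to the Hardy space $H^2$, so it vanishes identically and $\psi=0$.

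Let $G_B$ be a real bump function times $e^{i\nu\tau}$. As $\nu\to\infty$, $\|U_B[G_B]\|$ decreases faster than any power, whereas $\|U_B[G_B^*]\|^2\gtrsim1/\nu$. Fix $\nu$ such that $\|U_B[G_B^*]\|>\|U_B[G_B]\|$. If $G_A$ is chosen with $U_A[G_A]$ close enough to $U_B[G_B^*]$, the pair $G_A,G_B$ satisfies \eqref{eq:crit}. The inequality is strict, so after a small perturbation we may also assume $\int G_D\neq0$.

To obtain admissible switching functions, take a bump function $b\geq2\max(|G_A|,|G_B|)$ supported in the same interval, and set
\begin{equation}
\chi_D=\kappa\left[b+2\,\re(G_De^{-i\Omega\tau})\right],\qquad\text{so that}\qquad F_D=\kappa\left[G_D+be^{i\Omega\tau}+G_D^*e^{2i\Omega\tau}\right].
\end{equation}
For small $\kappa>0$ we have $0\leq\chi_D\leq1$. As $\Omega\to\infty$, the contributions of the last two terms to $U_D[F_D]$ tend to zero in $\mathcal H$. Their contributions to $\int F_D$ and to $I^\infty_{AB}$ also vanish, the latter because $\mathcal G_\delta$ is smooth on the support. We fix $\Omega$ so large that \eqref{eq:crit} holds and $\int F_D\neq0$.

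The detectors in (iii) have switching functions $\chi_D(\tau/\epsilon)$ and gap $\Omega/\epsilon$, where $\epsilon=1/\gamma(j)$.

{\it Proof of (a).} At spin $j$, each $I^\infty$ in \eqref{eq:Iinf} equals $\epsilon$ times the value just constructed. So \eqref{eq:crit} holds, which gives the positive limit.

For large $\rho_A$, the support of $k_{AB}$ lies in $|\theta|\leq\theta_0$ for some $\theta_0<2\sinh(\delta/2)/\gamma$. There $Y_\infty$ has a positive lower bound, and $Y\to Y_\infty$ uniformly for bounded $\xi$. For $|\xi|>\theta_0/(1-v)$, \eqref{eq:roots} gives $Y>0$ directly. Hence $Y>0$ for all real $\xi$ once $\rho_A$ is large. The interaction regions are then causally disconnected for every mass.

{\it Proof of (b).} Set $v=0$ and let $\epsilon$ be small. All constants below are also independent of $\epsilon$, and we omit the common factor $\lambda^2\epsilon^2$ from $P_D$ and $X$. Define
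\begin{equation}
w_D=\epsilon/s_D,\qquad L_D=1+|\log s_D|,\qquad m_D=\min(1,L_D/w_D).
\end{equation}
Since $s_B\geq\sinh\delta$, we have $m_B=1$. For the pair $DD'$ the variable $z$ is confined to $|z|\leq2w_D$, and its weight is $\lesssim1/w_D$. Also
\begin{equation}
Y=Y_0-2S^2\sinh^2(z/2),\qquad Y_0=\cosh\Delta-1+c_Dc_{D'}(\cosh x-1).
\end{equation}

We first bound the images with $Y_0\geq\min(\frac12,\cosh\delta-1)$. Suppose that $w_D\leq L_D/4$. Then $S^2\sinh^2(z/2)\lesssim s_D(1+s_D)w_D^2e^{2w_D}$. This is $O(\epsilon)$ if $w_D\leq1$. Otherwise $s_D<\epsilon$ and it is $O(s_D^{1/2}L_D^2)$. For small $\epsilon$ we therefore have $Y\geq Y_0/2$, and the image contributes $\lesssim Y_0^{-3/2}$.

Suppose instead that $w_D>L_D/4$. Then $s_D<4\epsilon$ and $c_D\leq2$. By \eqref{eq:Lambda} and $\cosh\alpha=1+Y_0/S^2$, the image contributes $\lesssim\Lambda(\alpha)/(w_DS)\lesssim m_DY_0^{-1/4}$.

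In either case the sum over these images is $\lesssim m_D(1+1/ac_D)$. Every image in $X$ is of this kind, so
\begin{equation}
|X|\lesssim m_A\left(1+\frac1{ac_A}\right).
\label{eq:Xstatic}
\end{equation}

Now let $ac_A\geq1$. The same estimates show that the images $n\neq0$ in $P_D$, and the term $(Y+2)^{-1/2}$ at $n=0$, contribute $O(1)$. The remaining part of $W$ is $[8\pi i\ell s_D\sinh((z-i0)/2)]^{-1}$. Its Fourier transform in proper time is $\frac12(e^{2\pi\ell s_D\omega}+1)^{-1}$ \cite{LO,HL}, which is positive and at least $1/4$ for $\omega<0$. The Fourier transform of $F_D$ is entire and cannot vanish on a half-line. Hence $P_D\gtrsim1/\epsilon$, while $|X|\lesssim1$, and so $\C=0$.

Finally let $ac_A<1$. By the Cauchy-Schwarz inequality and rotational invariance, $P_D$ cannot increase when one argument of $W$ is averaged over $\varphi$. This average replaces $\sum_n$ by $a^{-1}\int dx$. Substituting $u=c_D\sinh(x/2)$, we find
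\begin{gather}
P_D\geq\frac{Q_D}{4\pi\ell ac_D},\qquad Q_D=\re\int d\theta\,k(\theta)\,H\!\left(s_D^2\sinh^2\frac{w_D\theta}2\right),\\
H(t)=2\int_0^\infty\frac{du}{\sqrt{1+u^2/c_D^2}}\left[(u^2-t)^{-1/2}-(u^2+1-t)^{-1/2}\right],
\end{gather}
where $k$ is the kernel $k_{DD}$ of the unshortened pulse. Splitting the integral at $u=1$ shows that $H=\log(1/t)+O(1)$ for $t\leq\frac12$, uniformly in $c_D$. If $w_D\leq1$, only this range of $t$ occurs, and
\begin{equation}
Q_D=2\Big|\int F_D\Big|^2\log(1/\epsilon)+O(1).
\end{equation}

If $w_D>1$, then $s_D<\epsilon$ and $c_D\leq2$. Bounding the two terms of $H$ separately gives $|H|\lesssim1+|\log|1-t||$ for $\frac12\leq t\leq2$, and $|H|\lesssim t^{-1/4}$ for $t\geq2$. As a function of $z=w_D\theta$, $H$ is therefore $(2|\log s_D|-|z|)_+$ plus a remainder. The remainder has uniformly bounded $L^1$ norm on unit intervals and decays exponentially beyond $|z|=2|\log s_D|$. Thus
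\begin{equation}
Q_D=2|\log s_D|\int d\theta\,k(\theta)\left(1-|\theta|/\eta\right)_++O(m_D),\qquad\eta=2|\log s_D|/w_D .
\end{equation}
The last integral is positive, because both factors have Fourier transforms that are positive almost everywhere. It is continuous in $\eta$, behaves as $\eta k(0)$ for $\eta\to0$, and tends to $|\int F_D|^2$ for $\eta\to\infty$. It is therefore $\gtrsim m_D$.

In both cases $Q_D\gtrsim m_D\log(1/\epsilon)$. Since $c_B\leq e^\delta c_A$, we obtain
\begin{equation}
\sqrt{P_AP_B}\gtrsim\frac{\sqrt{m_A}\,\log(1/\epsilon)}{ac_A}.
\end{equation}
For small $\epsilon$ this exceeds the bound \eqref{eq:Xstatic}, because $m_A\leq1$. So $\C=0$ here too, which completes the proof of (iii).

\end{document}
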